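\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem*{thmA}{Theorem \ref{thm:bound}}
\newtheorem*{thmB}{Theorem \ref{thm:crit}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}
\newcommand{\mf}{\mathfrak}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_{\mathrm f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
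\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\mdl}{mdl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Lattices with a given integral model:\\ a sharp bound and a finiteness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $K$ is a finite extension of $\Q$ or of $\Q_p$, with ring of integers $R$. Fix a $K$-vector space $V$ of dimension $n$ and a closed subgroup $G\subset\GL(V)$, with Lie algebra $\mf g$ and normaliser $N$. Every lattice $\Lambda\subset V$ gives an integral model $\mdl_G(\Lambda)$ of $G$, namely the closure of $G$ in $\GL(\Lambda)$. Lattices in one $N(K)$-orbit give isomorphic group schemes. For a model $\sG$ that arises in this way, put
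\[
h(\sG):=\#\big(N(K)\backslash\{\Lambda\subset V:\mdl_G(\Lambda)\cong\sG\}\big).
\]
Lopuha\"a-Zwakenberg \cite{lz} proved that $h(\sG)$ is finite if $G$ is connected and reductive, and applied this to integral Mumford--Tate groups. The theorem comes with no bound and says nothing about other groups, so it leaves the following question.

\begin{question}
How large can $h(\sG)$ be, and for which pairs $(G,V)$ is it always finite?
\end{question}

We measure $\sG=\mdl_G(\Lambda)$ by its \emph{discriminant} $D(\sG)$. This is the absolute norm of the discriminant of the form $\tr(xy)$ on the Lie algebra $\mf g\cap\End(\Lambda)$ of $\sG$. For connected reductive $G$ it is a positive integer that depends on $\Lambda$ only through the isomorphism class of $\sG$. Our first result bounds $h(\sG)$ in terms of it.

\begin{thmA}
Let $G$ be connected and reductive, and let $\eps>0$. Then for every model $\sG$ arising from a lattice in $V$,
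\[
h(\sG)\le c\cdot D(\sG)^{\frac{n(n-1)}4+\eps}.
\]
If $K$ is a number field, then $c$ depends only on $K$, $n$ and $\eps$. If $K$ is $p$-adic, it may also depend on the pair $(G,V)$.
\end{thmA}

Over $\Q$ this is best possible for every $n\ge2$: the exponent is attained by the models of a single group, and the statement is false for $\eps=0$ (Proposition \ref{prop:sharp}). We do not determine the best exponent for an individual field $K\ne\Q$.

Our second result answers the other half of the question for all $G$. Let $U$ be the unipotent radical of $G$, and let $J$ be the algebraic group of those automorphisms of $G$ that induce an inner automorphism of $G/U$. Let $I$ be the variety of injective linear maps $\mf g\to\End(V)$. Put
\begin{equation}\label{eq:omega}
\begin{gathered}
H:=\GL(V)\times J,\qquad S:=\{(\nu,a)\in N\times J:\Ad(\nu)=a\text{ on }\mf g\},\\
\omega\colon H/S\to I,\qquad (g,a)\mapsto\Ad(g)\circ a^{-1}.
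\end{gathered}
\end{equation}

\begin{thmB}
Let $G$ be any closed subgroup of $\GL(V)$. Over a number field, all $h(\sG)$ are finite if and only if the morphism $\omega$ is proper. Over a $p$-adic field, they are all finite if and only if the continuous map $H(K)/S(K)\to I(K)$ is proper.
\end{thmB}

For connected $G$ the condition says that the $H$-orbit of the representation $\mf g\hookrightarrow\End(V)$ is closed among faithful representations. It holds for many nonreductive groups (Example \ref{exa:crit}). However, the connected reductive groups are the only ones that satisfy it in \emph{every} faithful representation (Corollary \ref{cor:all}).

The closest earlier bounds that we know concern lattices stable under one regular semisimple matrix. Yun \cite{yun} estimated their number locally with the correct leading term. For the corresponding ideal class monoids see \cite{chl}, and see \cite{hp} for the case of rational eigenvalues. The passage from a model to its Lie algebra and the treatment of automorphisms of the centre follow \cite{lz}, and discriminants of integral Lie algebras are used as a measure of complexity in \cite[\S17]{emv}. A reductive Lie algebra need not contain a regular matrix, so we replace the discriminant of a matrix by an invariant $\kappa$ of a whole lattice of matrices. It is a nonarchimedean analogue of the inverse of Gurvits's capacity \cite{gurvits}. Our estimate for $\kappa$ is a quantitative counterpart of a theorem of Ivanyos, Mittal and Qiao, found independently by Derksen and Makam: a matrix Lie algebra without trivial composition factors shrinks no subspace \cite[Thm.~1.2]{imq}.

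Section \ref{s:prelim} sets up notation. In section \ref{s:local} we count lattices over a local field in terms of $\kappa$, and we estimate $\kappa$. Section \ref{s:global} proves Theorem \ref{thm:bound} and its optimality, and section \ref{s:general} proves Theorem \ref{thm:crit}.

\section{Models and discriminants}\label{s:prelim}

\subsection{Models}

A \emph{lattice} in a $K$-vector space is a finitely generated $R$-submodule that spans it. The coordinate ring of $\mdl_G(\Lambda)$ is the $R$-algebra $\cA_\Lambda\subset K[G]$ generated by $\det^{-1}$ and the $R$-valued linear forms on $\End(\Lambda)$. Its Lie algebra is the lattice $\mf G_\Lambda:=\mf g\cap\End(\Lambda)$. Over a number field, $\cA_\Lambda$ is determined by the algebras $\cA_\Lambda\otimes R_v$ at the finite places $v$, and these are the algebras attached to the completions $\Lambda_v$.

We write $\Aut(G)$ for the group of $K$-automorphisms of $G$, and denote an automorphism and its differential by the same letter. An isomorphism $\mdl_G(\Lambda)\to\mdl_G(\Lambda')$ is an element $\sigma\in\Aut(G)$ with $\sigma^*\cA_{\Lambda'}=\cA_\Lambda$. It satisfies $\sigma\mf G_\Lambda=\mf G_{\Lambda'}$.

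\subsection{Discriminants}

For lattices $M,M'$ in one vector space, let $(M:M'):=\#(M/M'')/\#(M'/M'')$, where $M''=M\cap M'$. Let $b(x,y):=\tr(xy)$ on $\End(V)$. If $M$ is a lattice in a subspace on which $b$ is nondegenerate, we write $M^\vee$ for its dual in that subspace, and put $D(M):=(M^\vee:M)$. Then $D(\End\Lambda)=1$ and $D(M')=(M:M')^2D(M)$. If the subspace is an orthogonal sum $W'\oplus W''$, then
\begin{equation}\label{eq:disc}
D(M)=D(M\cap W')\cdot D(\pr_{W''}M).
\end{equation}

\begin{nota}\label{not:red}
Until the end of section \ref{s:global}, $G$ is connected and reductive, and we use the following objects:
\begin{itemize}\itemsep0em
\item the centre $\mf z$ and the derived algebra $\mf s$ of $\mf g$;
\item the semisimple unital algebra $A\subset\End(V)$ generated by $\mf g$, and its commutant $B$;
\item the orthogonal complement $W$ of $B$ in $\End(V)$, on which $\mf g$ acts by commutators;
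\item the decomposition $W=W_0\oplus W_1$ with $W_0=W^{\mf s}$ and $W_1=[\mf s,W]$, and $w_i:=\dim W_i$;
\item the lattice $\mf Z\subset\mf z$ of elements whose eigenvalues on $V$ are integral over $R$.
\end{itemize}
\end{nota}

For any embedding $K\subset\mathbb C$, choose a positive definite hermitian form on $V_{\mathbb C}$ invariant under a maximal compact subgroup of $G(\mathbb C)$. Then the complexifications of $\mf g$, $\mf z$, $\mf s$, $A$ and $B$ are spanned by self-adjoint elements, so $b$ is nondegenerate on these spaces. In particular $\End(V)=B\oplus W$ and $W^{\mf g}=0$.

The weights of $V$ generate the character group of the connected centre of $G$, so $\Aut(G)$ preserves $\mf Z$. It also preserves the Killing form of $\mf s$. Hence it acts on $\mf g$ with unit determinants, and $D(\sG):=D(\mf G_\Lambda)$ depends only on the isomorphism class of $\sG=\mdl_G(\Lambda)$.

If a lattice $\mf L\subset\mf g$ preserves some lattice in $V$, then the $R$-algebra $R\langle\mf L\rangle$ that it generates is an order in $A$.

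\section{Counting lattices over local fields}\label{s:local}

In this section $K$ is $p$-adic, $\pi$ is a uniformiser, and $|\pi|^{-1}=\#(R/\pi)$. For $R$-modules $\mf L,M\subset\End(V)$ we write $[\mf L,M]$ for the span of the commutators.

\begin{defn}
For a lattice $\mf L\subset\mf g$, put $\kappa(\mf L):=\sup_M(M:[\mf L,M])$, where $M$ runs over the lattices in $W$.
\end{defn}

\subsection{Stable lattices}

Let $\mf L\subset\mf g$ be a lattice, $A_0\subset A$ an order containing it, and $\Lambda_0\subset V$ an $A_0$-stable lattice. Put
\[
E_0:=\End(\Lambda_0),\qquad B_0:=B\cap E_0,\qquad \beta:=\big(\kappa(\mf L)/D(B_0)\big)^{1/2}.
\]
We will bound the set $\mathcal X$ of $\mf L$-stable lattices $\Lambda$ with $A_0\Lambda=\Lambda_0$. The first Lemma bounds the first order deformations of such a lattice, and the second converts this into a count.

\begin{lem}\label{lem:iso}
Let $\Lambda\in\mathcal X$, let $E=\End(\Lambda)$, and let $T_\Lambda=\{x\in E_0:[\mf L,x]\subset E\}$. Then $(T_\Lambda+E:E)\le\beta$. In particular $\beta\ge1$, since $\Lambda_0\in\mathcal X$.
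\end{lem}

\begin{proof}
Put $P=T_\Lambda+E$ and $M=\pr_WP$. For $X\in\mf L$, consider the alternating form
\[
(x,y)\mapsto b([X,x],y)=\tr(X[x,y]).
\]
It is integral on $T_\Lambda\times T_\Lambda$, because there $X$, $x$ and $y$ all lie in $E_0$. It is integral on $P\times E$, because $[X,P]\subset E$. Hence it is integral on $P\times P$. Its kernel contains $B$, so $[\mf L,M]\subset M^\vee$. Therefore $D(M)^{-1}=(M:M^\vee)\le\kappa(\mf L)$.

Every $x\in P$ maps $\Lambda$ into $\Lambda_0$. If moreover $x\in B$, then $x\Lambda_0=xA_0\Lambda=A_0x\Lambda\subset\Lambda_0$. Thus $P\cap B\subset B_0$, and (\ref{eq:disc}) gives
\[
(P:E)^2=D(P)^{-1}=D(P\cap B)^{-1}D(M)^{-1}\le\beta^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:bezout}
Let $\Phi\colon K^r\to K^s$ be a polynomial map of degree at most $e$, and let $\Omega\subset\Phi^{-1}(R^s)$ be open. Suppose that $\vol\{y\in K^r:d\Phi_x(y)\in R^s\}\le\beta$ for all $x\in\Omega$. Then $\vol(\Omega)\le\binom sr e^r\beta$.
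\end{lem}

\begin{proof}
We may normalise the Haar measure by $\vol(R^r)=1$. By the theory of elementary divisors, the volume in the hypothesis is the inverse of the largest absolute value of an $r\times r$ minor of $d\Phi_x$. So $\Omega$ is covered by $\binom sr$ open sets, on each of which some $r$ coordinates of $\Phi$ define a map to $R^r$ whose Jacobian has absolute value at least $1/\beta$. A fibre of this map consists of isolated solutions of $r$ equations, and has at most $e^r$ points by B\'ezout's theorem. Now apply the change of variables formula.
\end{proof}

\begin{prop}\label{prop:count}
Let $m\ge0$ satisfy $\pi^mA_0\subset R\langle\mf L\rangle$. Then $\#\mathcal X\le(m+1)^{c}\beta$, where $c$ depends only on $n$.
\end{prop}

\begin{proof}
Every $\Lambda\in\mathcal X$ satisfies $\pi^m\Lambda_0\subset\Lambda\subset\Lambda_0$. As $\beta\ge1$, this settles the case $m=0$.

Let $m\ge1$ and fix a basis $e_1,\dots,e_n$ of $\Lambda_0$. Each $\Lambda\in\mathcal X$ is a $\GL(\Lambda_0)$-translate of a lattice $\Lambda_\lambda=\bigoplus\pi^{\lambda_i}Re_i$ with $0\le\lambda_1\le\dots\le\lambda_n\le m$. Let $\mf n$ be the space of strictly lower triangular matrices. By Gaussian elimination, an element of $\GL(\Lambda_0)$ is the product of a permutation matrix, an element of $1+(\mf n\cap E_0)$, and an upper triangular element of $\GL(\Lambda_0)$. The last factor fixes $\Lambda_\lambda$. At the cost of a factor $n!(m+1)^n$ we may therefore fix $\lambda$ and the ordering of the basis, and count the lattices $u\Lambda_\lambda$ with $u$ in
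\[
\Omega:=\{u\in1+(\mf n\cap E_0):u\Lambda_\lambda\in\mathcal X\}.
\]
Let $E_\lambda=\End(\Lambda_\lambda)$. The stabiliser of $\Lambda_\lambda$ in $1+\mf n$ is $1+(\mf n\cap E_\lambda)$, and $\mf n\cap E_\lambda\subset E_0$. Normalise the Haar measure on $\mf n$ by $\vol(\mf n\cap E_\lambda)=1$. It is also a Haar measure on the group $1+\mf n$, so the number of lattices to be counted is $\vol(\Omega)$.

Let $X_1,\dots,X_d$ be a basis of $\mf L$. The map
\[
\Phi(u)=(u,\ u^{-1}X_1u,\dots,u^{-1}X_du)
\]
has degree at most $n$ and sends $\Omega$ into the lattice $E_0\times E_\lambda^d$. Let $u\in\Omega$ and $\Lambda=u\Lambda_\lambda$. Write tangent vectors at $u$ as $uy$ with $y\in\mf n$; this substitution preserves volumes. Then
\[
d\Phi_u(uy)=\big(uy,\ [u^{-1}X_1u,y],\dots,[u^{-1}X_du,y]\big)
\]
lies in $E_0\times E_\lambda^d$ exactly when $uyu^{-1}\in T_\Lambda$. On the module of such $y$, the map $y\mapsto uyu^{-1}$ to $(T_\Lambda+\End\Lambda)/\End\Lambda$ has kernel $\mf n\cap E_\lambda$. By Lemma \ref{lem:iso} this module has volume at most $\beta$. Lemma \ref{lem:bezout} now gives $\vol(\Omega)\le c'\beta$ with $c'$ depending only on $n$. Since $m+1\ge2$, the Proposition follows.
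\end{proof}

\subsection{An estimate for $\kappa$}

It can happen that every element of $\mf s$ is singular on $W_1$. We obtain an invertible operator by allowing matrix coefficients. For a representation $\tau$ of $\mf s$ over $\bar K$ and $b$-dual bases $(e_i)$, $(e^i)$ of $\mf s$, put
\[
\Theta_\tau:=\sum_i\ad(e_i)\otimes\tau(e^i)\in\End(W_1\otimes\tau).
\]
This operator does not depend on the bases.

\begin{lem}\label{lem:theta}
There is a subrepresentation $\tau\neq0$ of a tensor power of $\mf s_{\bar K}$ for which $\det\Theta_\tau$ lies in a finite subset of $\Q^\times$ depending only on $n$.
\end{lem}

\begin{proof}
On each simple ideal of $\mf s_{\bar K}$, the form $b$ is a positive rational multiple of the Killing form. So it induces a positive definite rational form on weights. Its Casimir element acts on the irreducible module $V_\nu$ of highest weight $\nu$ by $q(\nu)=(\nu,\nu+2\rho)$, where $\rho$ is half the sum of the positive roots, and $q(\nu)>0$ for $\nu\ne0$.

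Take $\tau=V_\mu$, and let $V_\nu$ be a constituent of $W_1$, so that $\nu\neq0$. The constituents of $V_\nu\otimes V_\mu$ have highest weights $\mu+\chi$ with $\chi$ a weight of $V_\nu$. On such a constituent $2\Theta_\tau$ acts by
\[
q(\mu+\chi)-q(\mu)-q(\nu)=2(\mu+\rho,\chi)+(\chi,\chi)-q(\nu).
\]
This affine function of $\mu$ is nonconstant if $\chi\ne0$, and is a nonzero constant if $\chi=0$. Hence some dominant $\mu$ in the root lattice makes all these numbers nonzero. Then $V_\mu$ is a representation of the adjoint group, and so it occurs in a tensor power of the faithful self-dual representation $\mf s_{\bar K}$. The choice of $\mu$ and the value of $\det\Theta_\tau$ depend only on the type of $\mf s$ and the highest weights of $V$ as an $\mf s$-module. For given $n$ there are finitely many possibilities for these.
\end{proof}

\begin{prop}\label{prop:kappa}
There is a positive integer $c_n$, depending only on $n$, with the following property. Let $\mf S\subset\mf s$ be a lattice with $[\mf S,\mf S]\subset\mf S\subset\mf S^\vee$. Let $\mf L\subset\mf g$ be a lattice containing $\mf S$, and let $z\in\pr_{\mf z}\mf L$ act invertibly on $W_0$. Then
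\[
\kappa(\mf L)\le\big|c_n\det(\ad z\mid W_0)\big|^{-1}D(\mf S)^{w_1/3}.
\]
\end{prop}

\begin{proof}
For a lattice $M\subset W$ put $M_0=\pr_{W_0}M$ and $M_1=M\cap W_1$. Then $[\mf L,M]$ contains $[\mf S,M_1]$, and its projection to $W_0$ contains $[z,M_0]$. So
\[
(M:[\mf L,M])\le|\det(\ad z\mid W_0)|^{-1}\,(M_1:[\mf S,M_1]),
\]
and it remains to bound the last index. Let $d=\dim\mf s$ and $t=2^d$.

If $e\in\mf S$ maximises $|b(e,e)|$, then $|2b(x,e)|\le|b(e,e)|$ for all $x\in\mf S$. Hence $2\mf S\subset Re\oplus(\mf S\cap e^\perp)$. By induction there is an orthogonal basis $e_1,\dots,e_d$ of $\mf s$ whose $R$-span $\mf S'$ satisfies $t\mf S\subset\mf S'\subset\mf S$.

Take $\tau$ as in Lemma \ref{lem:theta}. Pass to a finite extension of $K$ over which $\tau$ is defined and $e_i=\alpha_iu_i$ with $(u_i)$ orthonormal, and extend $|\cdot|$ to it. Then $|\alpha_i|\le1$ and $\prod|\alpha_i|^{-2}=D(\mf S')$. The numbers $c_{ijk}=b([u_i,u_j],u_k)$ are alternating in $i,j,k$. From $t[e_i,e_j]\in\mf S'$ and its permutations we get
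\[
|tc_{ijk}|\le\Big|\frac{\alpha_i}{\alpha_j\alpha_k}\Big|,\qquad
|tc_{ijk}|\le\Big|\frac{\alpha_j}{\alpha_i\alpha_k}\Big|,\qquad
|tc_{ijk}|\le\Big|\frac{\alpha_k}{\alpha_i\alpha_j}\Big|.
\]
Raise these to the powers $\frac23,\frac16,\frac16$ and multiply. For distinct $i,j,k$ this gives
\[
|c_{ijk}/\alpha_i|\le|t|^{-1}|\alpha_i\alpha_j\alpha_k|^{-2/3}\le|t|^{-1}D(\mf S')^{1/3}=:r,
\]
and the other $c_{ijk}$ vanish. As $e^i=u_i/\alpha_i$, the operator $\ad(e^i)$ has norm at most $r$ for the maximum norm in the basis $(u_j)$. By the ultrametric inequality the same holds on every tensor power. Intersecting the unit ball with $\tau$, we obtain a basis of $\tau$ in which all entries of all $\tau(e^i)$ have absolute value at most $r$.

Now write $\Theta_\tau$ as a matrix, using this basis together with a basis of $M_1$ in the source and a basis of $[\mf S,M_1]$ in the target. All entries have absolute value at most $r$. Taking determinants gives
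\[
(M_1:[\mf S,M_1])\le|\det\Theta_\tau|^{-1/\dim\tau}\,r^{w_1}.
\]
Since $D(\mf S')\le|t|^{-2d}D(\mf S)$, Lemma \ref{lem:theta} completes the proof.
\end{proof}

\section{The bound for reductive groups}\label{s:global}

This section is devoted to the following Theorem and its optimality.

\begin{thm}\label{thm:bound}
For connected reductive $G$ and $\eps>0$ one has $h(\sG)\ll D(\sG)^{n(n-1)/4+\eps}$. The implied constant depends only on $K,n,\eps$ if $K$ is a number field, and only on $K,G,V,\eps$ if $K$ is $p$-adic.
\end{thm}

We first count the lattices stable under a fixed $\mf L\subset\mf g$. We then show that, up to $N(K)$, each lattice with model $\sG$ is stable under one of a small number of explicit $\mf L$. We take $K$ to be a number field, and give the changes for $p$-adic fields at the end of the proof. Implied constants depend only on $K,n,\eps$, exponents written $O(1)$ depend only on $K,n$, and $\Nm$ is the absolute value of the norm to $\Q$.

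\subsection{Lattices stable under a given Lie lattice}

\begin{lem}\label{lem:order}
If a lattice $\mf L\subset\mf g$ preserves a lattice in $V$, then $D(R\langle\mf L\rangle)\ll D(\mf L)^{O(1)}$.
\end{lem}

\begin{proof}
Let $\cO=R\langle\mf L\rangle$. For $b$-dual bases $(X_i)$, $(X^i)$ of $\mf g$, define $\Psi\colon A\to A$ by
\[
\Psi(x)=\sum_{l=0}^{n^2}\ \sum_{i_1,\dots,i_l}b(x,X^{i_l}\cdots X^{i_1})\,X_{i_1}\cdots X_{i_l}.
\]
This does not depend on the bases. We have $\mf L\subset\mf L^\vee$, and the integer $D(\mf L)$ kills the quotient. Computing in local bases of $\mf L$, we find $D(\mf L)^{n^2}\Psi(\cO^\vee)\subset\cO$.

For each embedding $K\subset\mathbb C$ we may instead take $X_i=X^i$ self-adjoint. Then $\Psi(x)=\sum_w\tr(xw^*)w$, where $w$ runs over the words of length at most $n^2$ in the $X_i$. These words span $A_{\mathbb C}$ and satisfy $\tr(ww^*)\le n$. So $\Psi$ is positive definite, with eigenvalues bounded in terms of $n$. Hence $0<\Nm(\det\Psi)\ll1$, and $D(\cO)\le\Nm\det(D(\mf L)^{n^2}\Psi)\ll D(\mf L)^{O(1)}$.
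\end{proof}

\begin{lem}\label{lem:class}
Let $A_0\subset A$ be a maximal order. For an $A_0$-stable lattice $\Lambda_0\subset V$ put $B_0=B\cap\End(\Lambda_0)$. Then $D(B_0)$ does not depend on $\Lambda_0$, and these lattices form $\ll D(B_0)^{1/2+\eps}$ orbits under $B^\times$.
\end{lem}

\begin{proof}
All such lattices are locally isomorphic over $A_0$, and $B_0$ is a maximal order \cite[\S\S18, 21]{reiner}. This gives the first claim and shows that the number of orbits is the class number of $B_0$.

On each simple factor of $B$, the trace on $V$ is a positive integer multiple of the reduced trace. So the absolute discriminant of $B_0$ for the reduced trace is $\ll D(B_0)$, and it suffices to bound the class number of each simple factor in terms of its own absolute discriminant. Let $F$ be the centre of the factor and $d_F$ its absolute discriminant. Unless the factor is a totally definite quaternion algebra, its class number is at most the narrow class number of $F$, by Eichler's theorem \cite[Thm.~35.14]{reiner}. This is $\ll d_F^{1/2+\eps}$ by Landau's bound.

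For a totally definite quaternion algebra of reduced discriminant $\mf d$, Eichler's mass formula \cite[Ch.~26]{voight} gives a mass $\ll d_F^{3/2}h_F\Nm\mf d$. The weights in the mass are inverse orders of finite subgroups of $\GL_{4[F:\Q]}(\Q)$, so they are bounded below. The class number is thus $\ll d_F^{2+\eps}\Nm\mf d$, while the absolute discriminant is $d_F^4(\Nm\mf d)^2$.
\end{proof}

For $\mf L$ as in Lemma \ref{lem:order} put $\kappa(\mf L):=\prod_v\kappa(\mf L_v)$, the product being over the finite places. Every factor is at least $1$ by Lemma \ref{lem:iso}.

\begin{prop}\label{prop:jz}
The $\mf L$-stable lattices in $V$ form $\ll\kappa(\mf L)^{1/2+\eps}D(\mf L)^\eps$ orbits under $B^\times$.
\end{prop}

\begin{proof}
Choose a maximal order $A_0$ containing $\cO=R\langle\mf L\rangle$. Since $A_0\subset\cO^\vee$, we have $D(\cO)A_0\subset\cO$. Let $m_v$ be the valuation of $D(\cO)$ at $v$. By Proposition \ref{prop:count}, the number of $\mf L$-stable $\Lambda$ for which $A_0\Lambda$ is a given lattice $\Lambda_0$ is at most
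\[
\big(\kappa(\mf L)/D(B_0)\big)^{1/2}\prod_v(m_v+1)^c.
\]
The product is $\ll D(\mf L)^\eps$ by the divisor bound and Lemma \ref{lem:order}. By Lemma \ref{lem:class} there are $\ll D(B_0)^{1/2+\eps}$ choices for $\Lambda_0$ modulo $B^\times$. Finally $D(B_0)\le\kappa(\mf L)$ by Lemma \ref{lem:iso}.
\end{proof}

\subsection{Lattices with a given model}

\begin{lem}\label{lem:z}
There is a $z_0\in\mf Z$ with $0<\Nm\det(\ad z_0\mid W_0)\ll D(\mf Z)^{w_0/2}$.
\end{lem}

\begin{proof}
We may assume $W_0\ne0$. Let $k=[K:\Q]$. For $z\in\mf z$, let $\|z\|^2$ be the sum of the squared absolute values of the eigenvalues of $z$ on the $\Q$-vector space $V$. This makes $\mf Z$ a euclidean $\Z$-lattice. Its covolume is $\ll D(\mf Z)^{1/2}$, because at each complex embedding a self-adjoint $b$-orthonormal basis of $\mf z_{\mathbb C}$ is also orthonormal for the corresponding hermitian form.

Nonzero vectors of $\mf Z$ have length at least $1$, as their eigenvalues are algebraic integers. Any $k\dim\mf z-k+1$ vectors that are independent over $\Q$ span $\mf z$ over $K$. Multiplying them by an integral basis of $K$ shows that the $k$ largest successive minima are comparable. By Minkowski's second theorem, all successive minima are therefore $\ll D(\mf Z)^{1/(2k)}$.

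The eigenvalues of $\ad z$ on $W_0$ are differences of eigenvalues of $z$. They are nonzero linear forms in $z$, since $W^{\mf g}=0$. Some combination $z_0$ of vectors attaining the successive minima, with coefficients in $\{0,\dots,n^2\}$, avoids their kernels. This $z_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Write $D=D(\sG)$. The lattices $\mf G_\Lambda$ with $\mdl_G(\Lambda)\cong\sG$ lie in one $\Aut(G)$-orbit. The automorphisms that act on $\mf s$ as an element of $G^{\mathrm{ad}}(K)$ form a normal subgroup whose index is bounded in terms of $n$. Twisting $V$ by an element of $G^{\mathrm{ad}}(K)$ does not change its isomorphism class over $\bar K$, and hence not over $K$. So every element of $G^{\mathrm{ad}}(K)$ is induced by $N(K)$. At the cost of a bounded factor we may therefore fix $\mf G=\mf G_{\Lambda_1}$ with $D(\mf G)=D$, and count only the $\Lambda$ for which
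\begin{equation}\label{eq:class}
\mf G_\Lambda=\sigma\mf G\quad\text{for some $\sigma\in\Aut(G)$ acting trivially on $\mf s$}.
\end{equation}
Put $\mf S=\mf G\cap\mf s$, $D_1=D(\mf S)$ and $D_0=D(\pr_{\mf z}\mf G)$. Then $D=D_0D_1$ by (\ref{eq:disc}), and $\mf G_\Lambda\cap\mf s=\mf S$ for all $\Lambda$ in (\ref{eq:class}).

An element of $\mf G$ has integral trace on every irreducible constituent of $V_{\bar K}$. There $\mf z$ acts by scalars and $\mf s$ with trace zero, so $n!\pr_{\mf z}\mf G\subset\mf Z$. In particular $D_0\gg D(\mf Z)\ge1$. The annihilator of $\mf Z/n!\pr_{\mf z}\mf G$ contains an element $a\ne0$ with $\Nm a\ll(D_0/D(\mf Z))^{1/2}$. Since $\Aut(G)$ preserves $\mf Z$, we have $a\mf Z\subset\pr_{\mf z}\mf G_\Lambda$ for all $\Lambda$ in (\ref{eq:class}). Put $z=az_0$, with $z_0$ from Lemma \ref{lem:z}. Then
\[
0<\Nm\det(\ad z\mid W_0)\ll D_0^{w_0/2}.
\]

As $b$ is integral on $\mf G_\Lambda$, we have $\pr_{\mf s}\mf G_\Lambda\subset\mf S^\vee$. It follows that $D_1a\mf Z\subset\mf G_\Lambda$, and that $z+y\in\mf G_\Lambda$ for some $y\in\mf S^\vee$. Hence $\Lambda$ is stable under
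\[
\mf L_y:=\mf S+R(z+y)+D_1a\mf Z.
\]
This lattice depends only on the class of $y$ in $\mf S^\vee/\mf S$, so there are at most $D_1$ possibilities. If $W_0=0$ we may take $z=y=0$, and there is only one. Put $\delta=0$ in that case and $\delta=1$ otherwise.

We have $D(\mf L_y)\ll D^{O(1)}$. Applying Proposition \ref{prop:kappa} at every finite place and using the product formula gives $\kappa(\mf L_y)\ll D_0^{w_0/2}D_1^{w_1/3}$. Since $B^\times\subset N(K)$, Proposition \ref{prop:jz} yields
\begin{equation}\label{eq:fine}
h(\sG)\ll D^{\eps}\,D_0^{w_0/4}\,D_1^{w_1/6+\delta}.
\end{equation}

It remains to bound the two exponents. Let $m_j$ be the multiplicities of the irreducible $\mf s$-modules in $V_{\bar K}$. Then $w_1=n^2-\sum m_j^2$ and $w_0=\sum m_j^2-\dim B$. As $\dim B\ge\sum m_j$, we get $w_0\le n(n-1)$. If $\mf s=0$, then $D_1=1$ and we are done. Let $\mf s\ne0$, so that $n\ge2$. If $\delta=0$, then
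\[
w_1/6\le(n^2-1)/6\le n(n-1)/4.
\]
If $\delta=1$, then some $m_j\ge2$, which forces $n\ge4$, and
\[
w_1/6+1\le(n^2+2)/6\le n(n-1)/4.
\]
This proves the Theorem for number fields.

Now let $K$ be $p$-adic, and put $\Nm x=|x|^{-1}$. Lemma \ref{lem:class} holds because there is just one orbit. Lemma \ref{lem:order} holds with a constant depending on $(G,V)$, since $\det\Psi$ is a fixed nonzero number. The same is true of Lemma \ref{lem:z}, for any fixed $z_0\in\mf Z$ acting invertibly on $W_0$. The rest of the argument is unchanged, each product over places having a single factor.
\end{proof}

\begin{rem}
By (\ref{eq:fine}), the exponent $n(n-1)/4$ can be replaced by $\frac14(n^2-\dim B)$ for tori and by $\frac16(n^2-\dim B)$ for semisimple groups.
\end{rem}

\subsection{Optimality}

\begin{prop}\label{prop:sharp}
Let $K=\Q$ and $n\ge2$.
\begin{enumerate}\itemsep0em
\item The group $\mathbb G_{\mathrm m}$, acting with weights $1,\dots,n$, has models $\sG$ of arbitrarily large discriminant with $h(\sG)\gg D(\sG)^{n(n-1)/4}$.
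\item The ratio $h(\sG)/D(\sG)^{n(n-1)/4}$ is unbounded on the models of one-dimensional tori in $\GL_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ be a large prime. For the first part, put $X=p\cdot\mathrm{diag}(1,\dots,n)$. For the second, let $p\equiv3\pmod4$ and $k=\lfloor n/2\rfloor$. Let the norm one torus of $\Q(\sqrt{-p})$ act on $\Q(\sqrt{-p})^k\oplus\Q^{n-2k}$ by $t\mapsto(t,t^2,\dots,t^k;1)$, and put $X=(\sqrt{-p},2\sqrt{-p},\dots,k\sqrt{-p};0)$.

In both cases $X$ spans $\mf g$ and has $n$ distinct eigenvalues. So we may identify $V$ with $F=\Q[X]$. Let $\cO=\Z[X]$ and $\sG=\mdl_G(\cO)$. Then $\mf G_{\cO}=\Z X$, so $D(\sG)=|\tr X^2|$. The Vandermonde formula gives $|\disc\cO|\gg D(\sG)^{n(n-1)/2}$.

An invertible fractional $\cO$-ideal $\Lambda$ is locally the translate of $\cO$ by an element centralising $G$, so $\cA_\Lambda=\cA_\cO$. Since $\Aut(G)=\{\pm1\}$, the centraliser $F^\times$ has index at most $2$ in $N(\Q)$. Hence $h(\sG)\ge\frac12\#\Pic(\cO)$.

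The maximal order $\cO_F$ has at most $2^n$ units, and the index $(\cO_F:\cO)$ has no prime factors other than $p$ and primes up to $n$. Comparing additive volumes gives $(\cO_{F,\ell}^\times:\cO_\ell^\times)\ge(1-1/\ell)^n(\cO_{F,\ell}:\cO_\ell)$ at each prime $\ell$. The class number formula for orders now gives
\[
\#\Pic(\cO)\gg\#\Pic(\cO_F)\cdot(\cO_F:\cO)\gg\frac{\#\Pic(\cO_F)}{|\disc\cO_F|^{1/2}}\cdot D(\sG)^{n(n-1)/4}.
\]
In the first case the fraction equals $1$. In the second it equals $(L(1,\chi_{-p})/\pi)^k$, where $\chi_{-p}$ is the quadratic character of $\Q(\sqrt{-p})$. By a theorem of Bateman, Chowla and Erd\H os \cite{bce}, $L(1,\chi_{-p})$ is unbounded on the primes $p\equiv3\pmod4$.
\end{proof}

\section{Nonreductive and disconnected groups}\label{s:general}

From now on $G$ is an arbitrary closed subgroup of $\GL(V)$. By \cite{mostow} we can write $G=U\rtimes L$ with $L^0$ reductive, and $L$ is unique up to conjugation by $U$. Let $\Aut_L(U)$ be the linear algebraic group of automorphisms of $U$ commuting with $L$. It acts on $G$, fixing $L$. Define $J$ to be the quotient of $G\rtimes\Aut_L(U)$ by the kernel of its action on $G$. By the conjugacy of Levi subgroups, $J(K)$ is the normal subgroup of $\Aut(G)$ whose elements become inner on $(G/U)_{\bar K}$. With $H$, $S$ and $\omega$ as in (\ref{eq:omega}), we prove the following.

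\begin{thm}\label{thm:crit}
The numbers $h(\sG)$ are all finite if and only if
\begin{enumerate}\itemsep0em
\item the morphism $\omega\colon H/S\to I$ is proper, when $K$ is a number field;
\item the map $\omega\colon H(K)/S(K)\to I(K)$ is proper, when $K$ is $p$-adic.
\end{enumerate}
\end{thm}

The map $\omega$ sees only Lie algebras. The main work is thus to show that a Lie lattice leaves finitely many possibilities for the model (Proposition \ref{prop:models}).

\subsection{Automorphisms and compact sets}

\begin{lem}\label{lem:aut}
Every $\Aut(G)$-orbit of lattices in $\mf g$ is a finite union of $J(K)$-orbits.
\end{lem}

\begin{proof}
Let $T$ be the connected centre of $L^0$. By \cite[Thm.~1.1]{brion} there is a finite $K$-subgroup $F$ with $L=L^0F$. Put $M=(L^0)^{\mathrm{der}}F$. Then $L=TM$, and $T\cap M$ is finite.

Through $L\cong G/U$, each $\sigma\in\Aut(G)$ induces an automorphism $\sigma_T$ of $T$, which permutes the weights of $T$ on $\mathrm{Lie}\,U$. For $\sigma$ in a subgroup of finite index, $\sigma$ is trivial on $\pi_0(G)$, and $\sigma_T$ fixes each of these weights and each point of $T\cap M$. For such $\sigma$, the formula $\sigma'(utm)=u\sigma_T(t)m$ defines an automorphism of $G$. The $\sigma'$ form a group $\Gamma$. It preserves a lattice in $\mf g$, because $\Aut(T)$ preserves one in $\mathrm{Lie}\,T$. So $\Gamma$ has finite orbits on lattices.

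The automorphism $\sigma\sigma'^{-1}$ induces the identity on $T$. Automorphisms with this property form finitely many cosets of $J(K)$. Indeed, $(L^0)^{\mathrm{der}}$ has finite outer automorphism group over $\bar K$. Moreover, the automorphisms of $L_{\bar K}$ that are trivial on $L^0$ and on $\pi_0(L)$ are classified, modulo conjugation by the centre $Z(L^0)$, by the finite group $\mathrm H^1(\pi_0(L)(\bar K),Z(L^0)(\bar K))$. Hence $J(K)\Gamma$ has finite index in $\Aut(G)$, and the Lemma follows.
\end{proof}

Over a number field let $\Af$ be the ring of finite ad\`eles. Borel's theorem \cite[Thm.~5.1]{borel} says that for any linear algebraic group $G'$, the set $G'(K)\backslash G'(\Af)/C$ is finite for every open subgroup $C$. We need the following standard consequence.

\begin{lem}\label{lem:lift}
Let $K$ be a number field. The inverse image in $H(\Af)$ of a compact subset of $(H/S)(\Af)$ is contained in $\Omega\cdot S(K)$ for some compact $\Omega\subset H(\Af)$.
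\end{lem}

\begin{proof}
At each place, the orbits of $H(K_v)$ on $(H/S)(K_v)$ are open and closed, and the orbit maps are open. So the inverse image of a compact set is compact modulo $S(K_v)$.

For almost all $v$, the map $H\to H/S$ extends to an $S$-torsor over $R_v$, where $S$ is an extension of a finite \'etale group by a smooth group $S^0$ with connected fibres. Suppose that the fibre over a point of $(H/S)(R_v)$ has a $K_v$-point. Its quotient by $S^0$ is finite over $R_v$, and so has an $R_v$-point. This point lifts to the fibre by Lang's theorem and Hensel's lemma. Thus the inverse image of $(H/S)(R_v)$ is $H(R_v)S(K_v)$.

The adelic inverse image is therefore compact modulo $S(\Af)$. By Borel's theorem, $S(\Af)$ is compact modulo $S(K)$.
\end{proof}

\subsection{Models with a given Lie algebra}

In this subsection $K$ is $p$-adic. Fix lattices $\Lambda_0\subset V$ and $\mf G\subset\mf g$, and let $E_0=\End(\Lambda_0)$. Put
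\[
I_{\mf G}:=\{\theta\in I(K):\theta^{-1}(E_0)=\mf G\},\qquad\Sigma:=\{\gamma\in H(K):\omega(\gamma)\in I_{\mf G}\}.
\]
The set $I_{\mf G}$ consists of the embeddings of $\mf G$ as a direct summand of $E_0$, so it is compact and open.

Each $\gamma=(g,a)\in\Sigma$ gives a faithful representation $\varrho_\gamma(x)=g\,a^{-1}(x)\,g^{-1}$ of $G$, with differential $\omega(\gamma)$. Let $\cA_\gamma\subset K[G]$ be the pullback of the coordinate ring of $\GL(\Lambda_0)$, and let $\sG_\gamma$ be its spectrum. Then $\sG_\gamma$ has Lie algebra $\mf G$, and $a^*\cA_\gamma=\cA_{g^{-1}\Lambda_0}$. Since $a$ is geometrically inner on $G/U$, all $\varrho_\gamma$ have the same semisimplification $V^{\mathrm{ss}}$, and in particular the same determinant.

\begin{lem}\label{lem:dense}
Let $G^0\subset G_1\subset G$ be a subgroup, and let $P\subset G_1(K)$ be a Zariski dense subgroup. As $\gamma$ runs over the elements of $\Sigma$ with $P\subset\sG_\gamma(R)$, the image $\cA'_\gamma$ of $\cA_\gamma$ in $K[G_1]$ takes finitely many values.
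\end{lem}

\begin{proof}
Let $C_\gamma\subset K[G_1]$ be the $R$-span of the matrix entries of $\varrho_\gamma$ in a basis of $\Lambda_0$. Since $J$ acts algebraically, all $C_\gamma$ lie in one finite dimensional subspace. The functions in this subspace that are integral on $P$ form an $R$-module $C$, which is finitely generated because $P$ is dense. We have $C_\gamma\subset C$.

Call $f\in K[G_1]$ \emph{good} if some nonzero scalar multiple of $f$ lies in all the $\cA'_\gamma$. The good functions form a $K$-algebra, and it suffices to show that this algebra is $K[G_1]$. Indeed, in that case $\pi^mC\subset\cA'_\gamma$ for a fixed $m$. So $\cA'_\gamma$ is generated by $\det^{-1}$ and $C_\gamma+\pi^mC$, and there are finitely many modules between $\pi^mC$ and $C$.

Let $\bar A\subset\End(V^{\mathrm{ss}})$ be the semisimple algebra spanned by the image of $P$, and let $\bar\cO\subset\bar A$ be the order spanned by that image. The $K$-span $A_\gamma$ of $\varrho_\gamma(P)$ maps onto $\bar A$. The image of $A_\gamma\cap E_0$ is an order containing $\bar\cO$, so it lies in the trace dual $\bar\cO^\vee$. A linear form on $\bar A$ that is integral on $\bar\cO^\vee$ thus gives an integral form on $A_\gamma\cap E_0$. This is a direct summand of $E_0$, so the form extends to $E_0$ and defines an element of $C_\gamma$. Hence the matrix coefficients of $V^{\mathrm{ss}}$ are good. Together with $\det^{-1}$ they generate $K[G_1/U]$.

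Write $x\in G_1$ as $u(x)l(x)$ with $u(x)\in U$ and $l(x)\in L$. The entries of $\varrho_\gamma(l(x)^{-1})$ are among the functions $f(l(x)^{-1})$ with $f\in C$, which form a finitely generated submodule of $K[G_1/U]$. So they lie in $\pi^{-m}\cA'_\gamma$ for some $m$ independent of $\gamma$. After enlarging $m$, the same holds for the entries of $\varrho_\gamma(u(x))=\varrho_\gamma(x)\varrho_\gamma(l(x)^{-1})$, and then for those of
\[
\log\varrho_\gamma(u(x))=\omega(\gamma)(\log u(x)).
\]
As $\omega(\gamma)$ embeds $\mf G$ as a direct summand of $E_0$, the coordinates of $\log u(x)$ in a basis of $\mf G$ are good. These coordinates and $K[G_1/U]$ generate $K[G_1]$.
\end{proof}

\begin{prop}\label{prop:models}
The algebras $\cA_\gamma$ with $\gamma\in\Sigma$ lie in finitely many $J(K)$-orbits.
\end{prop}

\begin{proof}
For a fixed large $m$, the set $\exp(p^m\mf G)$ lies in every $\sG_\gamma(R)$, because $\varrho_\gamma\circ\exp=\exp\circ\,\omega(\gamma)$. It generates a Zariski dense subgroup of $G^0$. By Lemma \ref{lem:dense} we may therefore fix the closure $\sG^0$ of $G^0$ in $\sG_\gamma$. This finishes the proof for connected $G$.

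In general, call a geometric component of $G$ \emph{present} in $\sG_\gamma$ if its closure has nonempty special fibre. Over a finite extension splitting $\pi_0(G)$, the closure of a present component is a $\sG^0$-torsor. Embed $\sG^0$ in $\GL_n$. By Hilbert's Theorem 90, every such torsor is a fibre of $\GL_n\to\GL_n/\sG^0$. The quotient is a scheme of finite type \cite[Thm.~4.C]{ana}, and the map acquires a section over a quasi-finite faithfully flat cover \cite[17.16.2]{ega}. So each of these torsors has an integral point over an extension of bounded degree, and $K$ has only finitely many such extensions. We can thus choose a finite Galois extension $K'/K$, with group $\Delta$ and ring of integers $R'$, that splits $\pi_0(G)$ and is such that, for every $\gamma$, the group $P_\gamma:=\sG_\gamma(R')$ meets every present component.

Let $P^0=\sG^0(R')$, and let $Z$ be the group of $K'$-points of the centre of $G^0$. The image of $P^0$ is open in the compact group $\Ad(G^0)(K')\cap\GL(\mf G_{R'})$. Hence $P^0Z$ has finite index in the stabiliser of $\mf G_{R'}$ in $G(K')$. This stabiliser contains $P_\gamma$, so there are finitely many possibilities for the group $Q=P_\gamma Z$. Fix one.

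Now $Q/P^0$ is an extension of a finite group $\Pi\subset\pi_0(G)(K')$ by $\bar Z=Z/(Z\cap P^0)$, and each $P_\gamma/P^0$ is a $\Delta$-stable complement to $\bar Z$. Comparing with one fixed such complement, we can describe them by cocycles in $\mathrm Z^1(\Pi,\bar Z)^\Delta$. Conjugation by $Z^\Delta\subset G(K)$ changes a cocycle by an element of $\partial(Z^\Delta)$. If $c$ is an invariant cocycle, then $\#\Pi\cdot c=\partial z$ for some $z\in Z$. Since $\partial$ is $\Delta$-equivariant, taking the norm of $z$ shows that
\[
\mathrm Z^1(\Pi,\bar Z)^\Delta/\partial(Z^\Delta)
\]
is killed by $\#\Pi\cdot\#\Delta$. The centre of $G^0$ is the product of a group of multiplicative type and a vector group. So $\bar Z$ is a quotient of the product of a finitely generated group and finitely many copies of $\Q_p/\Z_p$. Every subquotient of $\bar Z^{\#\Pi}$ of finite exponent is therefore finite, and in particular the displayed group is finite.

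After composing $a$ with conjugation by a suitable element of $Z^\Delta$, which does not change $\omega(\gamma)$, we thus have finitely many possibilities for $P_\gamma$. Fix one, and let $G_1\subset G_{K'}$ be its Zariski closure, which is the union of the present components. Then $\sG_{\gamma,R'}$ is the disjoint union of the closure of $G_1$ and the $K'$-scheme $G_{K'}\setminus G_1$. By Lemma \ref{lem:dense}, applied over $K'$, there are finitely many possibilities for $\cA_\gamma\otimes R'$, and hence for $\cA_\gamma$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Fix a lattice $\Lambda_0\subset V$.

\emph{Properness implies finiteness.} Fix $\sG$. By Lemma \ref{lem:aut} it suffices to consider the lattices $\Lambda$ with $a\mf G_\Lambda=\mf G$ for some $a\in J(K)$, where $\mf G$ is fixed. If $K$ is $p$-adic, write $\Lambda=g^{-1}\Lambda_0$. Then $\omega(g,a)\in I_{\mf G}$, so $(g,a)$ lies in a fixed compact set modulo $S(K)$. If $K$ is a number field, write $\Lambda=g^{-1}\Lambda_0$ with $g$ adelic. Then $\omega(g,a)$ lies in the compact subset $\prod_vI_{\mf G_v}$ of $I(\Af)$. A proper morphism is proper on adelic points, so Lemma \ref{lem:lift} gives the same conclusion. In both cases $g\in\Omega\cdot N(K)$ for a fixed compact set $\Omega$. Since $\Omega^{-1}\Lambda_0$ is a finite set of lattices, $h(\sG)$ is finite.

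\emph{Finiteness implies properness, $K$ $p$-adic.} Suppose that the map is not proper. The compact open sets $I_{\mf G}$ cover $I(K)$, so for some $\mf G$ the closed set $\Sigma/S(K)$ is not compact. We claim that the lattices $g^{-1}\Lambda_0$ with $(g,a)\in\Sigma$ lie in infinitely many $N(K)$-orbits. By Proposition \ref{prop:models}, their algebras $\cA_{g^{-1}\Lambda_0}$ lie in finitely many $J(K)$-orbits. So the claim implies that some $h(\sG)$ is infinite.

The connected group $N^0$ acts on the reductive group $G/U$ by inner automorphisms. Hence the image of $S(K)$ in $N(K)$ contains $N^0(K)$, and has finite index. If the claim failed, every element of $\Sigma/S(K)$ would therefore have a representative $(g,a)$ with $g$ in a fixed compact set. Then $a$ maps one of finitely many lattices onto $\mf G$, so its image in $\GL(\mf g)$ lies in a fixed compact set. The map $J(K)\to\GL(\mf g)$ is open onto a closed subgroup, and $(1,a')\in S(K)$ for every $a'$ in its kernel. Thus $\Sigma/S(K)$ would be compact, which is a contradiction.

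\emph{Finiteness implies properness, $K$ a number field.} Suppose that $\omega$ is not proper. Then over some finite extension $K'$ there are a smooth curve $C$, a point $c\in C(K')$ and a morphism $C\setminus\{c\}\to H$, such that the induced map to $I$ extends over $c$ and the induced map to $H/S$ does not. Choose a finite place $v$ of $K$ with $K'\subset K_v$. Points of $C(K_v)$ tending to $c$ show that $H(K_v)/S(K_v)\to I(K_v)$ is not proper.

By the previous step, there are infinitely many lattices in $V_{K_v}$, in distinct $N(K_v)$-orbits, whose algebras lie in one $J(K_v)$-orbit. Let $\Lambda_1,\Lambda_2,\dots\subset V$ be the lattices that have these completions at $v$ and agree with $\Lambda_0$ elsewhere. The families $(\cA_{\Lambda_i}\otimes R_w)_w$ lie in one $J(\Af)$-orbit. Their stabilisers are open, because each $\cA_{\Lambda_i}$ is generated by a lattice in a finite dimensional $J$-stable subspace of $K[G]$. By Borel's theorem, infinitely many $\cA_{\Lambda_i}$ lie in one $J(K)$-orbit. The corresponding lattices have isomorphic models and lie in distinct $N(K)$-orbits.
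\end{proof}

\begin{exa}\label{exa:crit}
For connected $G$, the group $S$ is the stabiliser of the inclusion $\mf g\subset\End(V)$. So the criterion asks that the orbit of the inclusion be closed in $I$, respectively in $I(K)$.
\begin{enumerate}
\item Let $G\cong\mathbb G_{\mathrm a}$, with $\mf g=KX$. Then $I=\End(V)\setminus\{0\}$, and the orbit is the conjugacy class of the nilpotent matrix $X$. All $h(\sG)$ are finite exactly when $X$ has rank one.
\item Let $G$ be connected and contain a maximal torus $T$ of $\GL(V)$. A point $\theta\in I(\bar K)$ in the closure of the orbit is a Lie algebra homomorphism that preserves characteristic polynomials. After conjugation it is the identity on $\mathrm{Lie}\,T$. It then rescales the root spaces of $\mf g$, and so comes from $J$. Hence the orbit is closed, and all $h(\sG)$ are finite.
\end{enumerate}
\end{exa}

\begin{cor}\label{cor:all}
A linear algebraic group $G$ over $K$ has all $h(\sG)$ finite in every faithful representation if and only if it is connected and reductive.
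\end{cor}

\begin{proof}
One direction is the theorem of \cite{lz}, or Theorem \ref{thm:bound}. For the other, let $V$ be a faithful representation. We construct a larger representation $V'$ and a curve $t\mapsto(g_t,1)$ over $K$ that has a limit in $I$ at $t=0$, but no limit in $H/S$. This violates the condition of Theorem \ref{thm:crit} for both kinds of field.

If $U\ne1$, take $V'=V\oplus V$. Let $g_t$ be the identity on the first summand and a cocharacter degenerating $V$ to $V^{\mathrm{ss}}$ on the second. The limit $\theta$ of $\omega(g_t,1)$ is injective. The dimension of $\theta'(\mathrm{Lie}\,U)V'$ is the same positive number for all $\theta'$ in the image of $\omega$, and it is half that number for $\theta'=\theta$. So $\theta$ is not in the image.

If $G$ is disconnected, take $V'=V\oplus K\oplus V_1$, where $V_1$ is a nontrivial irreducible representation of $\pi_0(G)$. Let $g_t=1+t^{-1}f$, where $f\colon V_1\to K$ is a nonzero linear map, extended by zero. Then $g_t$ commutes with $\mf g$, so $\omega(g_t,1)$ is constant. The normaliser preserves $(V')^G$ and its unique $G$-stable complement $V''$ in $(V')^{G^0}$. So $H/S$ maps to the variety of pairs of subspaces with zero intersection. But $g_t$ fixes $(V')^G$, while the limit of $g_tV''$ contains the line $K\subset(V')^G$. Hence there is no limit in $H/S$.
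\end{proof}

\begin{thebibliography}{00}
\bibitem{ana} Sivaramakrishna Anantharaman. Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1. \emph{M\'emoires de la Soci\'et\'e Math\'ematique de France}, 33:5--79, 1973.
\bibitem{bce} Paul T. Bateman, Sarvadaman Chowla and Paul Erd\H os. Remarks on the size of $L(1,\chi)$. \emph{Publicationes Mathematicae Debrecen}, 1:165--182, 1950.
\bibitem{borel} Armand Borel. Some finiteness properties of adele groups over number fields. \emph{Publications Math\'ematiques de l'IH\'ES}, 16:5--30, 1963.
\bibitem{brion} Michel Brion. On extensions of algebraic groups with finite quotient. \emph{Pacific Journal of Mathematics}, 279:135--153, 2015.
\bibitem{chl} Sungmun Cho, Jungtaek Hong and Yuchan Lee. An upper bound for the size of the ideal class monoid. arXiv:2509.22386, 2025.
\bibitem{emv} Manfred Einsiedler, Gregory Margulis and Akshay Venkatesh. Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces. \emph{Inventiones mathematicae}, 177:137--212, 2009.
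\bibitem{ega} Alexander Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie. \emph{Publications Math\'ematiques de l'IH\'ES}, 32, 1967.
\bibitem{gurvits} Leonid Gurvits. Classical complexity and quantum entanglement. \emph{Journal of Computer and System Sciences}, 69:448--484, 2004.
\bibitem{hp} Ruben Hambardzumyan and Mihran Papikian. On ideal class groups of totally degenerate number rings. arXiv:2505.09635, 2025.
\bibitem{imq} G\'abor Ivanyos, Tushant Mittal and Youming Qiao. Symbolic determinant identity testing and non-commutative ranks of matrix Lie algebras. arXiv:2109.06403, 2021.
\bibitem{lz} Milan Lopuha\"a-Zwakenberg. Integral models of reductive groups and integral Mumford--Tate groups. arXiv:1711.10587, 2017.
\bibitem{mostow} George D. Mostow. Fully reducible subgroups of algebraic groups. \emph{American Journal of Mathematics}, 78:200--221, 1956.
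\bibitem{reiner} Irving Reiner. \emph{Maximal orders}. Academic Press: London, 1975.
\bibitem{voight} John Voight. \emph{Quaternion algebras}. Volume 288 of \emph{Graduate Texts in Mathematics}. Springer: Cham, 2021.
\bibitem{yun} Zhiwei Yun. Orbital integrals and Dedekind zeta functions. arXiv:1303.2420, 2013.
\end{thebibliography}
\end{document}
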